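\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\id}{{\rm id}}
\newcommand{\R}{\mathbbm{R}}
\newcommand{\N}{\mathbbm{N}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}[1]{\mathrm{tr}\left[#1\right]}

\begin{document}

\title[Single-expectation tomography from Fubini's theorem]{Single-expectation quantum tomography from Fubini's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rall and Wolf proved that, for almost every quantum channel, the time series of one expectation value determines an unknown state or observable. We give a more elementary proof. A short induction, which uses only Fubini's theorem, shows that the first points on the orbit of a generic affine map are as generic as freely chosen points. This yields the results for states and for observables at once, and it reduces the quantum version of Takens' theorem to the known case of independent measurements. The companion statements for a fixed channel with non-degenerate spectrum follow from the finiteness of its set of invariant subspaces. They fail, as originally stated, if the channel is singular and the series does not start at time zero. We show that this is the only exception.
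\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A state of a $d$-level quantum system is determined by the expectation values of $d^2-1$ observables, and almost any choice of observables will do. The reason is simple: if we pick them one at a time, each merely has to avoid a proper subspace.

Suppose now that we own a single observable $H_0$ and have to produce the others by repeatedly applying a channel $T$. Rall and Wolf showed that almost every $T$ still leads to full tomography, and that the same holds with the roles of state and observable exchanged \cite[Thm.~4]{RW}. The apparent difficulty is that $T(H_0),T^2(H_0),\ldots$ all depend on the same $T$, so that they can no longer be picked one at a time.

The point of this paper is that they can. After fixing notation in Sec.~\ref{sec:prelim}, we make this precise in Sec.~\ref{sec:orbits} by an induction of a few lines. In Sec.~\ref{sec:tomo} we deduce the theorem of Rall and Wolf (Thm.~\ref{thm:main}), including a necessary correction to the parts that concern a fixed channel. The proof involves no determinant, no zero set of a polynomial and no specially constructed channel. The same induction gives their analog of Takens' embedding theorem (Thm.~\ref{thm:takens}).

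For completeness, Sec.~\ref{sec:times} treats continuous evolutions sampled at irregular times. This supplement uses a different, classical method, and nothing else depends on it.
\vspace*{5pt}

\paragraph{\bf Related work:} The proof of the main theorem in \cite{RW} first discards channels with degenerate spectrum by means of the discriminant and moves the time window with a series extension theorem. It then factors out a Vandermonde matrix and constructs a channel for which the resulting determinant is non-zero. Earlier, Kech \cite{Kech} had treated a fixed invertible channel with non-degenerate spectrum and a generic measurement, using semialgebraic dimension counts.

The shortest earlier route that we know of is the standard proof that observability is generic in control theory (cf.~\cite{Wonham}). There, one expresses the rank condition by a determinant, exhibits one system for which it does not vanish, and invokes the fact that a non-zero polynomial has a null set of zeros. It appears, with a cyclic shift as the example, in \cite[Lem.~4]{RW}, and for parametrized Lindblad generators in \cite{PGT1,PGT2}. Our Lem.~\ref{lem:orbit} replaces all three steps by Fubini's theorem, which is also the usual tool for proving the last of them. It gives a stronger conclusion, too: the orbit avoids \emph{any} prescribed null set, not just the linearly dependent tuples. For observables, this stronger statement is due to \cite[proof of Thm.~5]{RW}, where it is derived from the determinant argument, a perturbation argument, Sard's theorem and the constant rank theorem. Our contribution is to prove it directly, for states as well, and to base the main theorem on it.

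The idea of revealing a random matrix one vector at a time is borrowed from random matrix theory and query complexity, where it usually rests on rotational invariance \cite{Trotter,Chewi}. Our treatment of a fixed channel is the textbook argument for cyclic vectors. The embedding result for independent measurements (Lem.~\ref{lem:HK}) is due to Hunt and Kaloshin \cite{HK}; see \cite[Thm.~4.3]{Robinson}, and \cite{HMW} for its use in tomography.

\section{Preliminaries}\label{sec:prelim}

We adopt the notation of \cite{RW}. Since the case $d=1$ is trivial, let $d\geq2$, and abbreviate $n:=d^2-1$. The hermitian $d\times d$ matrices form a real vector space $\cH_d$ of dimension $n+1$, which carries the Hilbert-Schmidt inner product and norm. Those of unit trace form the affine hyperplane $\cH_d^{(1)}$. We write $\cT_d$ for the affine space of linear maps $T:\cH_d\to\cH_d$ with $T(\1)=\1$, and $T^*$ for the adjoint of $T$. The \emph{quantum channels} $\cC_d\subset\cT_d$ are the completely positive elements. A \emph{Lindblad generator} is a linear map $L$ with $e^{tL}\in\cC_d$ for all $t\geq0$. The set of these is $\cG_d$, and $\cL_d:=\{e^L\,|\,L\in\cG_d\}\subseteq\cC_d$.

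The terms \emph{null set} and \emph{almost every} refer to the Lebesgue measure of the ambient affine space (the counting measure, if this is a point). For sets of channels the ambient space is $\cT_d$, and for sets of generators it is $\cT_d-\id$. A statement about almost every $T\in\cT_d$ therefore holds in particular for all elements of $\cC_d$ or $\cL_d$ outside a null set.

Such statements are not vacuous, because $\cC_d$, $\cG_d$ and $\cL_d$ have interior points. Indeed, $H\mapsto\1\tr{H}/d$ is interior to $\cC_d$, as its Choi matrix is positive definite. For $T\in\cC_d$ and $t\geq0$, the map $e^{t(T-\id)}=e^{-t}\sum_k t^kT^k/k!$ is a mixture of channels, so that $\cC_d-\id\subseteq\cG_d$. Being convex and containing $0$, the set $\cC_d-\id$ has interior points arbitrarily close to $0$, where $\exp:\cT_d-\id\to\cT_d$ is a local diffeomorphism.

We use \emph{Fubini's theorem} in the following form. If $\pi:E\to F$ is an affine surjection between finite-dimensional real affine spaces, then a Borel set $B\subseteq E$ is null iff $B\cap\pi^{-1}(y)$ is null in $\pi^{-1}(y)$ for almost every $y\in F$. In particular, preimages of null sets under $\pi$ are null.

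Finally, the \emph{Minkowski dimension} of a bounded set $Z\subset\cH_d$ is
\[ D(Z):=\limsup_{\epsilon\to0}\frac{\ln N(\epsilon,Z)}{\ln(1/\epsilon)}, \]
where $N(\epsilon,Z)$ is the least number of open $\epsilon$-balls with centers in $Z$ that cover $Z$. It is needed only for Thm.~\ref{thm:takens}.

\section{Generic orbits}\label{sec:orbits}

Imagine choosing an affine map $f$ while following its orbit $x,f(x),f^2(x),\ldots$ As long as the current point lies outside the affine hull of the points at which $f$ has already been fixed, its image is completely free. Hence, until the dimension is used up, choosing the map amounts to choosing the points. A unitary channel lacks this freedom, since it has to preserve all inner products. With the convention $\dim\emptyset:=-1$, the precise statement is:

\begin{lemma}\label{lem:orbit}
Let $X$ be a finite-dimensional real affine space, $Y\subset X$ a possibly empty affine subspace, and $\cA$ the affine space of all affine maps $f:X\to X$ that extend a given affine map $Y\to X$. Let $x\in X\setminus Y$ and $1\leq m\leq\dim X-\dim Y$. Then, for every null set $N\subset X^m$,
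\[ \big(f(x),f^2(x),\ldots,f^m(x)\big)\notin N\qquad\text{for almost every }f\in\cA. \]
\end{lemma}

\begin{proof}
By enlarging $N$ we may assume that it is a Borel set, so that the exceptional maps form a Borel set as well. As $x\notin Y$, the evaluation $\pi:f\mapsto f(x)$ is an affine surjection $\cA\to X$. This settles $m=1$.

For $m>1$ we use induction. The affine hull $Y'$ of $Y\cup\{x\}$ satisfies $\dim X-\dim Y'\geq m-1\geq1$. So almost every $y\in X$ lies outside $Y'$ and has a null slice $N_y:=\{z\in X^{m-1}\,|\,(y,z)\in N\}$. Fix such a $y$. The fiber $\pi^{-1}(y)$ consists of all affine maps with a prescribed restriction to $Y'$. By the induction hypothesis for $(Y',y,m-1)$, almost every $f$ in this fiber satisfies $\big(f(y),\ldots,f^{m-1}(y)\big)\notin N_y$, which means $\big(f(x),\ldots,f^m(x)\big)\notin N$. Fubini's theorem completes the proof.
\end{proof}

The Heisenberg and the Schr\"odinger picture are two instances of this:

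\begin{corollary}\label{cor:orbit}
Let $H_0\in\cH_d\setminus\R\1$ and $\rho_0\in\cH_d^{(1)}$.
\begin{enumerate}
\item If $m\leq n$, then any property of almost every tuple in $(\cH_d)^m$ is shared by $\big(T^i(H_0)\big)_{i=1}^m$ for almost every $T\in\cT_d$.
\item If $m\leq n+1$, then any property of almost every tuple in $\big(\cH_d^{(1)}\big)^m$ is shared by $\big(T^{*i}(\rho_0)\big)_{i=1}^m$ for almost every $T\in\cT_d$.
\end{enumerate}
\end{corollary}

\begin{proof}
\emph{(1)} Take $X=\cH_d$ and $Y=\R\1$. The affine maps that fix $Y$ pointwise are exactly the elements of $\cT_d$.

\emph{(2)} Take $X=\cH_d^{(1)}$ and $Y=\emptyset$. Every affine map $X\to X$ has a unique linear extension to $\cH_d$, and the extensions are exactly the trace-preserving maps. So $T\mapsto T^*|_X$ is an affine bijection from $\cT_d$ onto $\cA$.
\end{proof}

\section{Quantum tomography}\label{sec:tomo}

We begin with full tomography and turn to prior information afterwards. The following is \cite[Thm.~4]{RW}, with all of $\cT_d$ in place of $\cC_d$ and with the proviso on $T^{t_0}$ that is explained in the remarks.

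\begin{theorem}\label{thm:main}
Let $t_0\in\N_0$ and $t_1\in\N$, and set $T^0:=\id$.
\begin{enumerate}
\item Assume $t_1-t_0\geq d^2-2$, and for $\rho\in\cH_d^{(1)}$ put
\[ \alpha(\rho):=\big(\tr{\rho\, T^i(H_0)}\big)_{i=t_0}^{t_1}. \]
\begin{enumerate}
\item[(1.a)] If $H_0\in\cH_d\setminus\R\1$, then $\alpha$ is injective for almost every $T\in\cT_d$, and hence for almost every $T$ in $\cC_d$ and in $\cL_d$.
\item[(1.b)] Let $T\in\cT_d$ have $d^2$ distinct eigenvalues. If $T^{t_0}$ is invertible, then $\alpha$ is injective for almost every $H_0\in\cH_d$. Otherwise it is injective for no $H_0$.
\end{enumerate}\vspace*{5pt}
\item Assume $t_1-t_0\geq d^2-1$, and for $H\in\cH_d$ put
\[ \beta(H):=\big(\tr{\rho_0 T^i(H)}\big)_{i=t_0}^{t_1}. \]
\begin{enumerate}
\item[(2.a)] If $\rho_0\in\cH_d$ has non-zero trace, then $\beta$ is injective for almost every $T\in\cT_d$, and hence for almost every $T$ in $\cC_d$ and in $\cL_d$.
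\item[(2.b)] Let $T\in\cT_d$ have $d^2$ distinct eigenvalues. If $T^{t_0}$ is invertible, then $\beta$ is injective for almost every $\rho_0\in\cH_d^{(1)}$. Otherwise it is injective for no $\rho_0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\emph{Remarks:} 1. The map $T^{t_0}$ fails to be invertible only if $t_0\geq1$ and $T$ is singular. In \cite{RW}, parts (1.b) and (2.b) are stated without excluding this case, but it does occur. With Pauli matrices $\sigma_j$, the qubit channel
\[ T(H):=\tfrac1{16}\big(7H+5\sigma_1H\sigma_1+3\sigma_2H\sigma_2+\sigma_3H\sigma_3\big) \]
has eigenvalues $1,\frac12,\frac14,0$ and satisfies $T(\sigma_3)=T^*(\sigma_3)=0$. After one time step, the states $(\1\pm\sigma_3)/2$ are identical. 2. Thm.~\ref{thm:main} thus confirms the original statement in every case in which it is true.

\begin{proof}
Write $H_i:=T^i(H_0)$ and $\rho_i:=T^{*i}(\rho_0)$, and consider the two lists
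\begin{equation}\label{eq:lists}
(\1,H_0,\ldots,H_{n-1})\qquad\text{and}\qquad(\rho_0,\ldots,\rho_n).
\end{equation}
Suppose that $T^{t_0}$ is invertible. If the first list is a basis of $\cH_d$, then so is its image $(\1,H_{t_0},\ldots,H_{t_0+n-1})$. The inner products of $\rho$ with this basis are $1$ and entries of $\alpha(\rho)$, so $\alpha$ is injective. If the second list is a basis, then so is $(\rho_{t_0},\ldots,\rho_{t_0+n})$, and $\beta$ is injective because $\beta(H)_i=\tr{\rho_iH}$.

We will use twice that a proper linear subspace of $\cH_d$ is null in $\cH_d$ and intersects $\cH_d^{(1)}$ in a null set of $\cH_d^{(1)}$. The latter holds since $\cH_d^{(1)}$ spans $\cH_d$.\vspace*{5pt}

\emph{(1.a), (2.a):} Rescale $\rho_0$ to unit trace. For almost every $(A_1,\ldots,A_n)\in(\cH_d)^n$, both $(\1,H_0,A_1,\ldots,A_{n-1})$ and $(\1,A_1,\ldots,A_n)$ are bases, by Fubini's theorem, since each $A_i$ only has to avoid the span of its predecessors. By Cor.~\ref{cor:orbit}\,(1), we may take $A_i=H_i$ for almost every $T$. Then the first list in Eq.~(\ref{eq:lists}) is a basis, and $T$ is invertible as it maps this basis to another one. In the same way, Cor.~\ref{cor:orbit}\,(2) shows that $(\rho_0,\ldots,\rho_n)$ and its image $(\rho_1,\ldots,\rho_{n+1})$ under $T^*$ are both bases for almost every $T$.\vspace*{5pt}

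\emph{(1.b), (2.b):} If a list in Eq.~(\ref{eq:lists}) is not a basis, take its first member that lies in the span of the preceding ones. This span is a proper subspace that contains $H_0$ and is $T$-invariant, or contains $\rho_0$ and is $T^*$-invariant, respectively. However, a map with $d^2$ distinct eigenvalues has only finitely many invariant subspaces, because the complexification of each is spanned by some of the $d^2$ eigenvectors. So the exceptional $H_0$ and $\rho_0$ lie in a finite union of null sets.

Finally, if $T^{t_0}$ is not invertible, there are $H,\sigma\neq0$ with $T^{t_0}(H)=T^{*t_0}(\sigma)=0$. Then $\beta(H)=0$. Moreover, $\tr{\sigma}=0$ since $T^*$ preserves the trace, and $\alpha(\rho+\sigma)=\alpha(\rho)$.
\end{proof}

If the state is known to lie in a set $S$ of small dimension, fewer data points suffice. This analog of Takens' theorem \cite{Takens} is \cite[Thm.~5]{RW}. We obtain it by applying Cor.~\ref{cor:orbit} to a different generic property.

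\begin{theorem}\label{thm:takens}
Let $S\subset\cH_d$ be a set of density operators, $H_0\in\cH_d\setminus\R\1$, $m>D(S-S)$ and $0<\theta<1-D(S-S)/m$. For almost every $T\in\cT_d$, the map
\[ S\ni\rho\ \mapsto\ \big(\tr{\rho\, T^i(H_0)}\big)_{i=1}^m \]
is injective and has a $\theta$-H\"older continuous inverse. In particular, within each of $\cC_d$ and $\cL_d$, this holds on a set of positive measure whose complement is null.
\end{theorem}

\begin{proof}
If $m\leq n$, combine Cor.~\ref{cor:orbit}\,(1) with Lem.~\ref{lem:HK} below for $Z=S-S$. If $m>n$, then by Thm.~\ref{thm:main}\,(1.a) the map is almost always the restriction of an affine injection. Its inverse is Lipschitz continuous on a bounded set and therefore $\theta$-H\"older continuous.
\end{proof}

The lemma used here is the known result for independent measurements \cite{HK,Robinson}. We include its standard proof to keep the paper self-contained.

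\begin{lemma}\label{lem:HK}
Let $Z\subset\cH_d$ be bounded, $m>D(Z)$ and $0<\theta<1-D(Z)/m$. For almost every $(A_1,\ldots,A_m)\in(\cH_d)^m$ there is a $c$ such that
\[ \|z\|\leq c\,M(z)^\theta\quad\text{for all }z\in Z,\qquad\text{where }M(z):=\max_i\big|\tr{zA_i}\big|. \]
\end{lemma}

\begin{proof}
By scaling, it suffices to prove that this holds almost surely if the $A_i$ are drawn independently and uniformly from the unit ball. Then $M$ is $1$-Lipschitz. For $\|z\|=1$, the variable $\tr{zA_i}$ has a bounded density that does not depend on $z$. Hence, there is a $C$ with $\mathbb{P}[M(z)\leq\delta]\leq(C\delta/\|z\|)^m$ for all $z\neq0$ and $\delta>0$.

Choose $s$ with $D(Z)<s<m(1-\theta)$. For every sufficiently small $\epsilon=2^{-j}$, cover $Z$ by at most $\epsilon^{-s}$ balls of radius $\epsilon$. The probability that some center $z'$ satisfies both $\|z'\|\geq\epsilon^\theta$ and $M(z')\leq2\epsilon$ is at most $(2C)^m\epsilon^{m(1-\theta)-s}$, which is summable in $j$. By the Borel-Cantelli lemma, almost surely there is a $j_0\geq0$ such that no such center exists for $j\geq j_0$. Comparing $z\in Z$ with the center of a ball that contains it, we get for these $j$:
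\[ M(z)\leq\epsilon\quad\Longrightarrow\quad\|z\|\leq\epsilon^\theta+\epsilon\leq2\epsilon^\theta. \]
If $M(z)=0$, this forces $z=0$. If $0<M(z)\leq2^{-j_0}$, the choice $\epsilon/2<M(z)\leq\epsilon$ gives $\|z\|\leq4M(z)^\theta$. The remaining $z$ are covered by increasing the constant, since $Z$ is bounded.
\end{proof}

\section{Irregular sampling times}\label{sec:times}

Lem.~\ref{lem:orbit} needs equal time steps. For arbitrary times we return to the determinant method described in Sec.~\ref{sec:intro}, with a generator that turns the signal into a polynomial. This recovers \cite[Cor.~4]{RW} and saves one data point in the case of states.

\begin{theorem}\label{thm:cont}
Let $s_0,\ldots,s_n\in\R$ be distinct, $H_0\in\cH_d\setminus\R\1$, and $\rho_0\in\cH_d$ with $\tr{\rho_0}\neq0$. For almost every $L\in\cG_d$, both of the following maps are injective:
\[
\cH_d^{(1)}\ni\rho\mapsto\big(\tr{\rho\, e^{s_kL}(H_0)}\big)_{k=1}^{n},\qquad
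\cH_d\ni H\mapsto\big(\tr{\rho_0\, e^{s_kL}(H)}\big)_{k=0}^{n}.
\]
\end{theorem}

\begin{proof}
Each map is an affine map between spaces of equal dimension, and the determinant of its linear part is a real analytic function of $L\in\cT_d-\id$. A real analytic function on a vector space either vanishes identically or has a null set of zeros \cite{Mityagin}. So it suffices to find, for each map, one $L$ with $L(\1)=0$ that makes it injective. Given a basis $B_0=\1,B_1,\ldots,B_n$, define $L(B_0):=0$ and $L(B_j):=B_{j-1}$ for $j\geq1$.

For the first map choose $B_n=H_0$. For traceless $\sigma$,
\[ \tr{\sigma e^{tL}(H_0)}=\sum_{j=0}^{n-1}\frac{t^j}{j!}\tr{\sigma B_{n-j}}. \]
If this polynomial has $n$ distinct zeros, then $\sigma$ is orthogonal to all $B_j$, so $\sigma=0$.

For the second map choose $B_1,\ldots,B_n$ to be a basis of the orthogonal complement of $\rho_0$, which does not contain $\1$. For $H=\sum_jh_jB_j$,
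\[ \tr{\rho_0e^{tL}(H)}=\tr{\rho_0}\sum_{j=0}^n\frac{t^j}{j!}h_j. \]
If this polynomial has $n+1$ distinct zeros, then $H=0$.
\end{proof}

\section{Open questions}

Our induction relies on the freedom to vary the channel in every direction of $\cT_d$. Does its conclusion persist for smaller families, such as local Lindblad generators? Can it be made quantitative, so that it gives useful bounds on the smallest singular values of $\alpha$ and $\beta$ for a random channel? And does Thm.~\ref{thm:takens} remain true for irregular sampling times?

\begin{thebibliography}{99}

\bibitem{Chewi} S.~Chewi, J.~de Dios Pont, J.~Li, C.~Lu and S.~Narayanan, \emph{Query lower bounds for log-concave sampling}, arXiv:2304.02599 (2023).

\bibitem{HMW} T.~Heinosaari, L.~Mazzarella and M.~M.~Wolf, \emph{Quantum tomography under prior information}, Commun. Math. Phys. \textbf{318} (2013), 355--374.

\bibitem{HK} B.~R.~Hunt and V.~Yu.~Kaloshin, \emph{Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces}, Nonlinearity \textbf{12} (1999), 1263--1275.

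\bibitem{Kech} M.~Kech, \emph{Dynamical quantum tomography}, arXiv:1605.06786 (2016).

\bibitem{Mityagin} B.~S.~Mityagin, \emph{The zero set of a real analytic function}, Math. Notes \textbf{107} (2020), 529--530.

\bibitem{PGT1} M.~Peruzzo, T.~Grigoletto and F.~Ticozzi, \emph{Reconstructing quantum states from local observation: a dynamical viewpoint}, arXiv:2501.13668 (2025).

\bibitem{PGT2} M.~Peruzzo, T.~Grigoletto and F.~Ticozzi, \emph{Reconstructing quantum states and expectations via dynamical tomography}, arXiv:2509.24636 (2025).

\bibitem{RW} H.~Rall and M.~M.~Wolf, \emph{Quantum tomography from the evolution of a single expectation}, arXiv:2501.10118 (2025).

\bibitem{Robinson} J.~C.~Robinson, \emph{Dimensions, Embeddings, and Attractors}, Cambridge University Press, 2010.

\bibitem{Takens} F.~Takens, \emph{Detecting strange attractors in turbulence}, Lecture Notes in Math. \textbf{898}, Springer, 1981, 366--381.

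\bibitem{Trotter} H.~F.~Trotter, \emph{Eigenvalue distributions of large Hermitian matrices; Wigner's semi-circle law and a theorem of Kac, Murdock, and Szeg\H{o}}, Adv. Math. \textbf{54} (1984), 67--82.

\bibitem{Wonham} W.~M.~Wonham, \emph{Linear Multivariable Control: A Geometric Approach}, 3rd ed., Springer, 1985.

\end{thebibliography}

\end{document}
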